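\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OS}{\mathsf{OS}}
\newcommand{\Pois}{\mathsf{Pois}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\tkd}{\mathfrak t}
\newcommand{\calV}{\mathcal V}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rank}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title{Koszulness of generalized Orlik--Solomon algebras\\ without graph complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Poisson algebras with a $(k+1)$-ary bracket are governed by a Hopf operad.
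A theorem of Khoroshkin presents the algebras dual to its components by quadratic
relations and states that they are Koszul. We give an elementary proof, based on one
family of ideals generated by linear forms. A single dimension count yields the
presentation, a monomial basis and the Koszul property, over an arbitrary field.
\end{abstract}

\tableofcontents

\section{Introduction}

Each component of a Hopf operad is a coalgebra, so a Hopf operad produces a sequence of
dual algebras. For the homology of the little discs operad these are the cohomology rings
of configuration spaces, which are quadratic and Koszul. Khoroshkin~\cite{K} extended this
picture to the operads $\Pois^k_d$, where $k\geq1$ and $d\in\ZZ$. They are generated by a
commutative product $\mu$ and a bracket $\nu$ with $k+1$ arguments (see \S\ref{sec:pois}).
The algebras that arise are the \emph{generalized Orlik--Solomon algebras}
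\[
\OS^k_d(n)=\kk\left[
\begin{array}{c}\omega_S,\ |S|=k+1\\ \deg\omega_S=kd-1\end{array}
\left|
\begin{array}{c}
\omega_S\,\omega_T\quad\text{if }|S\cap T|\geq2,\\[2pt]
\sum_{i\in\ZZ/(2k+1)}\omega_{w_i\ldots w_{i+k}}\,\omega_{w_{i+k}\ldots w_{i+2k}}
\end{array}\right.\right],
\]
which are graded commutative, and the \emph{generalized Drinfeld--Kohno Lie algebras}
\[
\tkd^k_d(n)=\mathsf{Lie}\left(
\begin{array}{c}t_S,\ |S|=k+1\\ \deg t_S=2-kd\end{array}
\left|
\begin{array}{cl}
{[t_S,t_T]}&\text{if }S\cap T=\emptyset,\\[2pt]
{\bigl[t_S,\sum_{s\in S}t_{sW}\bigr]}&\text{if }S\cap W=\emptyset,\ |W|=k
\end{array}\right.\right).
\]
Here $S$, $T$, $W$ and $w_0\ldots w_{2k}$ are words of distinct letters from
$\{1,\ldots,n\}$. Transposing two letters multiplies a generator by $(-1)^d$.
This note gives a new proof of the main result of~\cite{K}.

\begin{theorem}\label{thm:main}
Let $\kk$ be any field, $k\geq1$ and $d\in\ZZ$.
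\begin{enumerate}
\item The Hopf cooperad $\OS^k_d$ and the Hopf operad $\Pois^k_d$ are dual. Precisely, there
is a unique family of pairings $\OS^k_d(n)\otimes\Pois^k_d(n)\to\kk$ which makes
cocomposition adjoint to composition and product adjoint to coproduct, and satisfies
\[
\langle1,\mu\rangle=\langle\omega_S,\nu(x_S)\rangle=1,\qquad
\langle\omega_S,\mu^{\circ k}\rangle=\langle1,\nu\rangle=0.
\]
These pairings are nondegenerate.
\item Let $\gamma$ be a tree monomial in $\mu$ and $\nu$. Suppose the factors of
$f=\omega_{S_1}\cdots\omega_{S_m}$ can be matched bijectively with the $\nu$-vertices of
$\gamma$ so that each $S_i$ has one letter in each branch of its vertex. Then
$\langle f,\gamma\rangle=\pm1$. Otherwise $\langle f,\gamma\rangle=0$.
\item The algebras $\OS^k_d(n)$ and $U\tkd^k_d(n)$ are quadratic dual, and both are Koszul.
\end{enumerate}
\end{theorem}

The case $k=1$ is classical. For $k=2$, $d=1$ one obtains the rational cohomology of
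$\overline{\mathcal M}_{0,n+1}(\mathbb R)$. In that case Etingof, Henriques, Kamnitzer and
Rains~\cite{EHKR} proved the duality and conjectured the Koszul property, which was
established by Khoroshkin and Willwacher~\cite{KW}. The only earlier proofs of Koszulness
for $k\geq2$ and all $n$ that we know are those of \cite{KW} and \cite{K}. They work in
characteristic zero. They resolve the operad, compare the resolution with an operad of
oriented graphs, and compute the cohomology of internally connected graphs by successive
spectral sequences.

Our proof stays inside the finite-dimensional algebra $A=\OS^k_d(n)$ and uses no result of
those papers. For a recursively defined number $p$ we show
\[
\dim\Pois^k_d(n)\ \overset{\text{\S\ref{sec:basis}}}{=}\ p\
\overset{\text{\S\ref{sec:basis}}}{=}\ \rk\langle-,-\rangle\ \leq\ \dim A\
\overset{\text{\S\ref{sec:koszul}}}{\leq}\ p .
\]
This gives the duality. The last inequality comes from cutting $A$ into cyclic modules and
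exhibiting linear forms that annihilate each of them. Since the inequality is an equality,
these forms generate the full annihilators. The Koszul property then follows from the long
exact sequence for $\Tor$.

The same argument gives a monomial basis of $A$. Because the field is arbitrary, it also
proves the integral conjectures on $A$ and its dual made in \cite[\S3.1]{EHKR}
(see \S\ref{sec:integral}).

\section*{Acknowledgement}
Several ideas are borrowed. The basis and the triangular pairing of \S\ref{sec:basis} extend
to all $k$ the ``basic triangle forests'' of \cite{EHKR}. Hypergraph operads like the one in
\S\ref{sec:pairing} appear in the work of Manin and Vallette~\cite{MV}, and for $k=1$ the
pairing is the graph--tree pairing described by Sinha~\cite{S}. The induction on $\Tor$ is
the method of Koszul filtrations of Conca, Trung and Valla~\cite{CTV}; see
Piontkovski~\cite{P} for noncommutative algebras. The new ingredient is the family of ideals
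in \S\ref{sec:ideals}.

\section{Conventions and Definitions}

From now on $k$ and $d$ are fixed and are dropped from the notation.

\subsection{Words and the cyclic relation}
We use cohomological degrees and the Koszul sign rule. The \emph{weight} of a monomial is
the number of factors $\omega$, or of vertices $\nu$. When signs do not matter, we identify
a word with its set of letters. We put $\omega_S=0$ if $S$ has a repeated letter.

For a finite set $X$, let $\G(X)$ be the graded commutative algebra generated by the
$\omega_S$ with $S\subset X$, subject only to the sign rule for transpositions and to
$\omega_S^2=0$. The algebra $\OS(X)$ is a quotient of $\G(X)$.

We call the second defining relation of $\OS(X)$ the \emph{cyclic relation} of the word
$w=w_0\ldots w_{2k}$. It has one summand for each rotation of $w$. The two factors of this
summand consist of the first and the last $k+1$ letters of the rotation, so they share only
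its middle letter. Each \emph{window}, that is, each run of $k+1$ cyclically consecutive
letters, occurs in exactly two summands. Suppose $w=SW$, where the window $S$ begins with
$u$ and ends with $v$. Then these two summands add up to
\begin{equation}\label{eq:window}
\omega_S\,\omega_{vW}+\omega_{Wu}\,\omega_S=\omega_S\,(\omega_{vW}-\omega_{uW}).
\end{equation}
Indeed, exchanging two generators gives $(-1)^{kd-1}$ and moving $u$ past $W$ gives
$(-1)^{kd}$.

\subsection{The Poisson operad with a multiary bracket}\label{sec:pois}
The operad $\Pois$ is generated by a commutative associative product $\mu$ of degree $0$ and
a $(k+1)$-ary operation $\nu$ of degree $1-kd$, on which transpositions act by $(-1)^d$.
The relations, read as identities between operadic compositions, are the Leibniz rule and
the Jacobi identity:
\[
\nu(x_ux_v,x_W)=\nu(x_u,x_W)\,x_v+\nu(x_v,x_W)\,x_u,
\qquad
\sum_S\nu(\nu(x_S),x_W)=0 .
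\]
In the sum, $S$ runs over the $(k+1)$-subsets of $\{1,\ldots,2k+1\}$ and $W$ is the
complement, ordered so that $SW$ is an even permutation. The coproduct is given by
\begin{equation}\label{eq:delta}
\Delta\mu=\mu\otimes\mu,\qquad \Delta\nu=\nu\otimes\mu^{\circ k}+\mu^{\circ k}\otimes\nu,
\end{equation}
where $\mu^{\circ k}$ is the product of $k+1$ arguments. A \emph{Lie monomial} is a tree
monomial in $\nu$ alone, possibly a single leaf. By the Leibniz rule, products of Lie
monomials span $\Pois(X)$.

For $\emptyset\neq J\subset X$, let $\bar S$ be the image of a word $S$ in the quotient set
$X/J$. The cocomposition, for both $\G$ and $\OS$, is the algebra map with
\begin{equation}\label{eq:cocomp}
\omega_S\longmapsto
\begin{cases}1\otimes\omega_S&\text{if }S\subset J,\\
\omega_{\bar S}\otimes1&\text{otherwise.}\end{cases}
\end{equation}
It is clearly well defined as a map $\G(X)\to\G(X/J)\otimes\G(J)$. That \eqref{eq:delta} and
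\eqref{eq:cocomp} respect the relations of $\Pois$ and $\OS$ will come out of the proof.

\subsection{Koszul algebras}
A connected weight-graded algebra $A$ is \emph{Koszul} if $\Tor^A_i(\kk,\kk)$ is concentrated
in weight $i$ for all $i$. In that case its quadratic dual $A^!$ is Koszul too, and the
Hilbert series satisfy $h_A(-q)\,h_{A^!}(q)=1$ \cite[Chapter~2]{PP}. This is the only outside
result used for Theorem~\ref{thm:main}. By $U\tkd(n)$ we mean the associative algebra with
the generators and relations of $\tkd(n)$, where brackets are graded commutators. Koszulness
of $\tkd(n)$ means Koszulness of $U\tkd(n)$.

\section{Duality and the Koszul property}

\subsection{The pairing between $\OS$ and $\Pois$}\label{sec:pairing}

Iterate \eqref{eq:cocomp} along a rooted tree with leaves $X$. In whatever order this is
done, $\omega_S$ goes to the corresponding generator at the vertex where the letters of $S$
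lie in $k+1$ different branches, and to zero if there is no such vertex. Hence $\G$ is a
cooperad in commutative algebras, and its linear dual $\G^*$ is a Hopf operad.

\begin{proposition}\label{prop:pairing}
There is a morphism of operads $\Pois\to\G^*$ sending $\mu$ to the coefficient of $1$ and
$\nu$ to the coefficient of $\omega_{1\ldots k+1}$. Its image is closed under the coproduct
and annihilates the defining ideal of $\OS$. The resulting pairing of $\OS$ with $\Pois$
obeys the rule of Theorem~\ref{thm:main}(2).
\end{proposition}

\begin{proof}
By the description of iterated cocompositions, the rule of Theorem~\ref{thm:main}(2) holds
for the tree monomials formed in $\G^*$ from these two functionals. In particular every
iterate of $\mu$ is the coefficient of $1$, so $\mu$ is commutative and associative. Both
sides of the Leibniz rule equal $1$ on $\omega_{uW}$ and $\omega_{vW}$, and vanish on the
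other monomials. Next,
\begin{equation}\label{eq:two}
\bigl\langle\omega_S\,\omega_{sW},\ \nu(\nu(x_S),x_W)\bigr\rangle=1\qquad(s\in S),
\end{equation}
and this functional vanishes on the other monomials. So the Jacobi identity only has to be
tested on $\omega_{Vs}\,\omega_{sW}=-\omega_{sW}\,\omega_{sV}$, where we may take $VsW$ to be
even. Its rotation $sWV$ is even as well. The terms $S=Vs$ and $S=sW$ contribute $1$ and
$-1$, and the others contribute $0$. Thus the morphism exists.

The formulas \eqref{eq:delta} hold in $\G^*$, where $\Delta$ is a morphism of operads. So the
image is closed under $\Delta$, and its annihilator in $\G(X)$ is an ideal. This ideal
contains $\omega_S\omega_T$ for $|S\cap T|\geq2$, since the two factors would have to be
matched with the same vertex. Now suppose a product of Lie monomials pairs nontrivially with
a summand of the cyclic relation of $w$. Up to sign it is $\nu(\nu(x_S),x_W)$ times the
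remaining variables, where $SW$ is a rotation of $w$. By \eqref{eq:window} and
\eqref{eq:two}, its value on the whole relation is $1-1=0$.
\end{proof}

\subsection{Basic monomials and the rank of the pairing}\label{sec:basis}

Fix $X=\{1,\ldots,n\}$ and put $A=\OS(X)$. We write $\Sigma S$ for the sum of the letters
of~$S$.

\begin{definition}
Let $a\neq b$ be elements of $B\subset X$. An \emph{$(a,b)$-splitting} of $B$ consists of a
word $S=s_0\ldots s_k$ and a decomposition $B=B_0\sqcup\dots\sqcup B_k$ with $s_j\in B_j$,
such that
\[
s_0=a,\qquad s_1=b,\qquad s_2<\dots<s_k,\qquad s_j=\min B_j\ \text{ for }2\leq j<k .
\]
\end{definition}

Note that $s_k$ need not be the minimum of $B_k$. Put $\ell(1)=1$ and, for $|B|\geq2$,
\begin{equation}\label{eq:ell}
\ell(|B|)=\sum_{(a,b)\text{-splittings of }B}\ell(|B_0|)\cdots\ell(|B_k|).
\end{equation}
The definition of a splitting uses only the order on $B\setminus\{a,b\}$. Hence the sum
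depends only on $|B|$, and not on $a$ and $b$. For a set partition $\pi$ of $X$ put
$\ell(\pi)=\prod_{B\in\pi}\ell(|B|)$, and let $p=\sum_\pi\ell(\pi)$.

We define $\ell(|B|)$ \emph{basic pairs} $(f,\gamma)$ on $B$, each consisting of a monomial
of $\OS(B)$ and a Lie monomial with leaves $B$. On $B=\{s\}$ the only pair is $(1,x_s)$.
Otherwise let $a<b$ be the two smallest elements of $B$. Choose an $(a,b)$-splitting and
basic pairs $(f_j,\gamma_j)$ on its blocks, and set
\begin{equation}\label{eq:basic}
f=\omega_S\,f_0\cdots f_k,\qquad
\gamma=\gamma_k\circ_{s_k}\nu(\gamma_0,\ldots,\gamma_{k-1},x_{s_k}).
\end{equation}
Multiplying basic pairs over the blocks of a partition of $X$, we obtain $p$ \emph{basic
monomials} in $A$ and $p$ basic monomials in $\Pois(X)$.

\begin{lemma}\label{lem:rank}
The basic monomials span $\Pois(X)$, and the pairing matrix of the two families of basic
monomials is invertible. Hence $\dim\Pois(X)=\rk\langle-,-\rangle=p$.
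\end{lemma}

\begin{proof}
\emph{Spanning.} It is enough to treat a Lie monomial with leaves $B$, where $|B|\geq2$.
Order the branches at every vertex by their smallest leaves. Let $\gamma_0,\ldots,\gamma_k$
be the branches at the vertex that separates the two smallest leaves $a$ and $b$.

Suppose the last branch is not a leaf, say $\gamma_k=\nu(\delta_0,\ldots,\delta_k)$. Apply
the Jacobi identity to the arguments $\gamma_0,\ldots,\gamma_{k-1},\delta_0,\ldots,\delta_k$,
which are listed in increasing order. In each of the other terms, the inner bracket contains
both a $\gamma_i$ and a $\delta_j$, and some other $\delta_{j'}$ stays outside it. So at both
vertices of that term the last branch is one of the $\delta$'s. One of these two vertices
separates $a$ and $b$, and its last branch is smaller than $\gamma_k$.

Repeating this, we may assume that the last branch is a leaf. The monomial then has the
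shape \eqref{eq:basic}, with arbitrary Lie monomials on the blocks of an $(a,b)$-splitting.
Induction on $|B|$ finishes the argument.

\emph{Invertibility.} Suppose a monomial pairs nontrivially with a product of Lie monomials.
The factors matched with the vertices of any Lie subtree form a connected hypergraph on the
leaves of that subtree. So the matrix is block diagonal with respect to partitions of $X$,
and it suffices to treat basic pairs on one set $B$.

Let $f'$ and $\gamma$ come from the splittings $(S',B'_j)$ and $(S,B_j)$, and suppose that
$\langle f',\gamma\rangle\neq0$. The factor $\omega_{S'}$ is matched with the vertex that
separates $a$ and $b$. So $S'$ has one letter in each of the sets
$B_0,\ldots,B_{k-1},\{s_k\}$, whose minima are $s_0,\ldots,s_k$. Therefore
$\Sigma S'\geq\Sigma S$, with equality only if $S'=S$.

If $S'=S$, each $B_j$ with $j<k$ is connected by factors of $f'_0\cdots f'_k$ and contains
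$s_j$, so $B_j\subset B'_j$. Therefore $|B'_k|\leq|B_k|$, with equality only if the two
splittings coincide.

If they coincide, then $\langle f',\gamma\rangle=\pm\prod_j\langle f'_j,\gamma_j\rangle$,
with a sign that depends only on the splitting. Order the splittings lexicographically by
$(\Sigma S,-|B_k|)$, breaking ties arbitrarily. The matrix is then block triangular, and its
diagonal blocks are invertible by induction.
\end{proof}

\subsection{A family of ideals generated by linear forms}\label{sec:ideals}

We adjoin an auxiliary letter $0$ and put $\omega_S=0$ whenever $0$ occurs in $S$. The cyclic
relation of a word containing $0$ holds trivially.

\begin{definition}
A \emph{marking} $\alpha$ consists of a word $K$ of distinct letters of $X$, possibly empty
and in any order, and a subset $N(s)\subset X\setminus K$ for every $s\in K$. We write $s^-$
for the letter preceding $s$ in the word $0K$. The ideal $I_\alpha\subset A$ is generated by
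\begin{align}
&\omega_T, && |T\cap K|\geq2,\label{eq:gen1}\\
&\omega_{sW}-\omega_{s^-W}, && s\in K,\quad W\subset X\setminus K,\quad
W\cap N(s)\neq\emptyset.\label{eq:gen2}
\end{align}
A partition of $X$ is \emph{$\alpha$-admissible} if the block of each $s\in K$ contains no
other letter of $K$ and no element of $N(s)$. We put
\[
M_\alpha=A/I_\alpha,\qquad p(\alpha)=\sum_{\pi\ \alpha\text{-admissible}}\ell(\pi).
\]
\end{definition}

We will show that $\dim M_\alpha=p(\alpha)$. For the empty marking, $M_\alpha=A$ and
$p(\alpha)=p$. If $K$ contains all of $X$, then $M_\alpha=\kk$ and $p(\alpha)=1$. Any other
marking has an element $b\in X\setminus K$, and so admits one of the following two moves.

\begin{itemize}
\item[(A)] If $b\in N(s)$ for all $s\in K$, delete $b$ from these sets, append $b$ to the end
of $K$, and put $N(b)=\emptyset$.
\item[(B)] If $b\notin N(a)$ for some $a\in K$, add $b$ to $N(a)$.
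\end{itemize}

Every marking is reached from the empty one by these moves. To see this, undo (B) until all
the sets $N(s)$ are empty, undo (A) once, and repeat.

Move (A) changes neither $p(\alpha)$ nor $I_\alpha$. The admissible partitions are clearly
the same. For $b\in W\subset X\setminus K$, the differences $\omega_{sW}-\omega_{s^-W}$ with
$s\in K$ span the same space as the $\omega_{sW}$, because $\omega_{0W}=0$. These
$\omega_{sW}$ are exactly the new generators of type \eqref{eq:gen1}.

Now let move (B) turn $\alpha$ into $\beta$. For a word $U$ of length $k$ in $X\setminus K$
put
\[
\theta_U=\omega_{aU}-\omega_{a^-U}.
\]
Let $\calV$ be the set of words $V=s_1\ldots s_k$ of distinct letters from
$X\setminus(K\cup N(a))$ with $s_1=b$ and $s_2<\dots<s_k$. Then
\[
I_\beta=I_\alpha+(\theta_V:\ V\in\calV).
\]
For $V\in\calV$ we define a marking $\alpha_V$. Put $s_0=a$ and replace the letter $a$ in $K$
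by the word $s_k\ldots s_1s_0$. Attach to $s_j$ the set
\[
N(a)\cup\{x\in X: x<s_j\}\quad\text{if }2\leq j<k,
\qquad\qquad N(a)\quad\text{if }j\in\{0,1,k\}.
\]
Keep the other sets $N(s)$. Finally, delete the letters of $V$ from all the sets.

\begin{lemma}\label{lem:count}
$p(\alpha)=p(\beta)+\sum_{V\in\calV}p(\alpha_V)$.
\end{lemma}

\begin{proof}
The $\alpha$-admissible partitions that separate $a$ from $b$ are the $\beta$-admissible
ones. In each of the others, expand the factor $\ell(|B|)$ of the block $B\ni a,b$ by
\eqref{eq:ell}. The word of an $(a,b)$-splitting of $B$ is $aV$ for some $V\in\calV$.
Replacing $B$ by $B_0,\ldots,B_k$ gives an $\alpha_V$-admissible partition, because all the
$B_j$ avoid $N(a)$ and $s_j=\min B_j$ for $2\leq j<k$. Merging the blocks of
$s_0,\ldots,s_k$ is the inverse operation.
\end{proof}

The algebraic counterpart of this recursion is the next lemma. It is checked in
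Appendix~\ref{sec:app} by three applications of the cyclic relation.

\begin{lemma}\label{lem:key}
For every $V\in\calV$,
\[
\theta_V\,I_{\alpha_V}\ \subset\ I_\alpha+(\theta_U:\ U\in\calV,\ \Sigma U<\Sigma V).
\]
\end{lemma}

\subsection{Nondegeneracy of the pairing and Koszulness of $\OS(n)$}\label{sec:koszul}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In move (B), add the generators $\theta_V$ to $I_\alpha$ one at a time, in order of
nondecreasing $\Sigma V$. This filters $I_\beta/I_\alpha$, and the successive quotients $C_V$
are cyclic modules generated by the $\theta_V$. By Lemma~\ref{lem:key}, multiplication by
$\theta_V$ induces a surjection
\begin{equation}\label{eq:surj}
M_{\alpha_V}\twoheadrightarrow C_V,
\end{equation}
which raises the weight by one.

\emph{Upper bound.} We claim that $\dim M_\alpha\leq p(\alpha)$ for every marking. Use
descending induction on $|K|$ and, for fixed $|K|$, on $\sum_s|N(s)|$. The case $|K|=n$ is
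clear. If move (A) applies, it lengthens $K$ and changes neither side. If move (B) applies,
the claim is already known for $\beta$ and for all $\alpha_V$. Lemma~\ref{lem:count} then
gives
\begin{equation}\label{eq:chain}
\dim M_\alpha=\dim M_\beta+\sum_V\dim C_V
\leq\dim M_\beta+\sum_V\dim M_{\alpha_V}
\leq p(\beta)+\sum_Vp(\alpha_V)=p(\alpha).
\end{equation}

\emph{Duality.} For the empty marking we get $\dim A\leq p$. By Lemma~\ref{lem:rank},
$\dim A=p$ and the pairing is nondegenerate. So Proposition~\ref{prop:pairing} identifies
$\Pois$ with a Hopf suboperad of $\G^*$ whose annihilator is exactly the defining ideal of
$\OS$. Consequently \eqref{eq:delta} and \eqref{eq:cocomp} define dual Hopf structures on
$\Pois$ and $\OS$. The pairing is unique because $\mu$ and $\nu$ generate $\Pois$. This
proves (1) and (2).

\emph{Koszulness.} If $\dim M_\alpha=p(\alpha)$, then both inequalities in \eqref{eq:chain}
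are equalities. Hence $\dim M_\beta=p(\beta)$, and the maps \eqref{eq:surj} are isomorphisms.
The equality $\dim M_\alpha=p(\alpha)$ holds for the empty marking, from which every marking
is reached by moves. So it holds for all markings, and \eqref{eq:surj} is an isomorphism for
every move (B).

We now show by induction on $i$ that $\Tor_i^A(\kk,M_\alpha)$ is concentrated in weight $i$
for all $\alpha$. For $i=0$ this holds because $M_\alpha$ is generated by $1$. Let $i\geq1$.
For the empty marking the group vanishes, and move (A) does not affect it. For move (B) we
have the exact sequence
\[
\Tor_i^A(\kk,M_\alpha)\longrightarrow\Tor_i^A(\kk,M_\beta)\longrightarrow
\Tor_{i-1}^A(\kk,I_\beta/I_\alpha).
\]
The module $I_\beta/I_\alpha$ is filtered by the modules $M_{\alpha_V}$, shifted in weight
by one. By induction on $i$, the right-hand term is concentrated in weight $i$. So the claim
passes from $\alpha$ to $\beta$, and hence holds for every marking. Taking $|K|=n$ gives
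$M_\alpha=\kk$, so $A$ is Koszul.

\emph{The quadratic dual.} Let the $t_S$ be dual to the $\omega_S$. The relations of $A^!$
are the linear forms on the weight two part $A_2$, pulled back to $A_1\otimes A_1$. By (1)
they are spanned by the operations $\nu(x_S)\nu(x_T)$ and $\nu(\nu(x_S),x_W)$, each
multiplied by the remaining variables. The coefficient of $\omega_S\omega_T$ in $\G(X)$ pulls
back to
\[
t_St_T+(-1)^{kd-1}t_Tt_S=[t_S,t_T].
\]
By (2) and \eqref{eq:two}, the two kinds of operations give $\pm[t_S,t_T]$ with
$S\cap T=\emptyset$, and $[t_S,\sum_{s\in S}t_{sW}]$ with $S\cap W=\emptyset$. Thus
$A^!=U\tkd(n)$, and this algebra is Koszul because $A$ is.
\end{proof}

\begin{corollary}\label{cor:basis}
The basic monomials form a basis of $\OS(n)$ over every field. In particular,
\[
1+\sum_{n\geq1}h_{\OS(n)}(q)\frac{z^n}{n!}
=\exp\Bigl(\sum_{m\geq0}\ell(km+1)\,q^m\frac{z^{km+1}}{(km+1)!}\Bigr).
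\]
\end{corollary}

\begin{proof}
They are independent by Lemma~\ref{lem:rank}, and there are $p=\dim\OS(n)$ of them. A block
of size $km+1$ contributes weight $m$, and $\ell$ vanishes on the other sizes.
\end{proof}

\section{Integral forms and graph complexes}\label{sec:integral}

\begin{corollary}
The rings defined over $\ZZ$ by the presentations of $\OS(n)$ and $U\tkd(n)$ are free abelian
groups, and their reductions modulo every prime are Koszul.
\end{corollary}

\begin{proof}
The second assertion is Theorem~\ref{thm:main}(3). Each weight component of either ring is a
finitely generated abelian group. By Corollary~\ref{cor:basis} and the identity
$h_A(-q)h_{A^!}(q)=1$, its dimension after tensoring with a field does not depend on the
field. Hence it has no torsion.
\end{proof}

For $k=2$, $d=1$ these are the rings $\Lambda_{n+1}$ and $U_{n+1}=U(L_{n+1})$ of \cite{EHKR}.
Every Lie algebra over $\ZZ$ embeds in its enveloping ring \cite{L}, so $L_{n+1}$ is free as
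well. This proves Conjecture~3.3 of \cite{EHKR}, together with the integral Koszul property
proposed after it. Freeness over $\ZZ[\frac12]$ was obtained in \cite{KW}.

\begin{remark}
On the way to Theorem~\ref{thm:main}, the paper \cite{K} identifies $\tkd(n)$ with the
cohomology of internally connected oriented graphs. We did not need this, and in
characteristic zero the implication can now be reversed. Take as given the computation of
the cohomology of the full graph cooperad in \cite{K}, which we do not reprove. Its $n$-th
component is a free dg commutative algebra with cohomology $\OS(n)$. In weight $m$ the
cohomology lies in the single degree $m(kd-1)$, so truncation shows that the algebra is
formal. Since $\OS(n)$ is Koszul, the cohomology of the generators, which are the internally
connected graphs, is dual to $\tkd(n)$ up to a shift.
\end{remark}

\appendix
\section{Computations with the cyclic relation}\label{sec:app}

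\begin{proof}[Proof of Lemma~\ref{lem:key}]
The symbols $K$, $N$ and $a^-$ refer to $\alpha$, and $\equiv$ means congruence modulo
$I_\alpha$. We multiply $\theta_V$ by each generator of $I_{\alpha_V}$. A letter $s\neq a$ of
$K$ has the same predecessor in $\alpha_V$ as in $\alpha$, so its generators \eqref{eq:gen2}
already lie in $I_\alpha$. Three kinds of generators remain. In all three cases $z$ stands
for $a$ or $a^-$. We may reorder $V$ in $\theta_V$, since this only changes a sign.

\medskip
\emph{Case 1: $\omega_T$ with $|T\cap(K\cup V)|\geq2$.}
If $|T\cap K|\geq2$, then $\omega_T\equiv0$. If $|T\cap V|\geq2$, then $\theta_V\omega_T=0$.
So let $T\cap K=\{s\}$ and $T\cap V=\{v\}$. We show that $\omega_{zV}\,\omega_T\equiv0$.

The product is zero if $z=0$ or $z=s$. Otherwise write $V=V'v$ and $T=vT's$. The product is
the first summand of the cyclic relation of $zV'vT's$. In every other rotation of this word,
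the letters $s,z\in K$ are adjacent, so they lie in a common factor. Hence all the other
summands lie in $I_\alpha$.

\medskip
\emph{Case 2: generators \eqref{eq:gen2} for $s\in\{s_0,\ldots,s_k\}$ with $W$ meeting
$N(a)$.}
Here $W$ is disjoint from $K\cup V$. Both $s$ and its predecessor in $\alpha_V$ lie in
$V\cup\{a,a^-\}$, and $\omega_{aW}\equiv\omega_{a^-W}$. So it suffices to prove
\begin{equation}\label{eq:case2}
\theta_V\,(\omega_{aW}-\omega_{vW})\equiv0\qquad\text{for all }v\in V.
\end{equation}
Order $V$ to begin with $v$, and $W$ to begin with a letter $x\in N(a)$. Consider the cyclic
relation of $VzW$. The rotations with $z$ in the middle and at the end give the two summands
containing the window $Vz$. By \eqref{eq:window}, they add up to
$\omega_{Vz}(\omega_{zW}-\omega_{vW})$.

In every other summand $z$ occurs in exactly one factor, and that factor also contains the
next letter $x$. So the values of such a summand for $z=a$ and for $z=a^-$ differ by a
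multiple of some $\theta_U$ with $x\in U$, and this $\theta_U$ lies in $I_\alpha$.
Subtracting the two cyclic relations, we get
\[
\omega_{Va}(\omega_{aW}-\omega_{vW})\equiv\omega_{Va^-}(\omega_{a^-W}-\omega_{vW})
\equiv\omega_{Va^-}(\omega_{aW}-\omega_{vW}),
\]
which is \eqref{eq:case2}.

\medskip
\emph{Case 3: $\omega_{uW}-\omega_{vW}$ with $u=s_j$, $v=s_{j+1}$ and $2\leq j<k$, where $W$
avoids $N(a)$ and contains some $x<u$.}
Write $W=xQ$. Let $P$ consist of $z$ followed by the $k-2$ letters of $V\setminus\{u,v\}$.
We compare the cyclic relations of $uPvxQ$ and $uPxvQ$. (Comparing two cyclic relations that
differ by an adjacent transposition is a device taken from \cite{K}.)

In the first word, the only windows containing exactly one of $v,x$ are $uPv$ and $xQu$.
They occur in three summands altogether. In any other summand, one factor contains both $v$
and $x$ and the other contains neither, so exchanging $v$ and $x$ multiplies the summand by
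$(-1)^d$. These summands cancel, and we are left with the six-term identity
\[
\omega_{uPv}(\omega_{vxQ}-\omega_{uxQ})+\omega_{Pvx}\,\omega_{xQu}
=(-1)^d\bigl(\omega_{uPx}(\omega_{xvQ}-\omega_{uvQ})+\omega_{Pxv}\,\omega_{vQu}\bigr).
\]
The letter $z$ occurs only in the left factor of each term. Subtracting the identities for
$z=a$ and $z=a^-$ shows that $\theta_V(\omega_{vW}-\omega_{uW})$ lies in the ideal generated
by $\theta_U$ and $\theta_{U'}$, where
\[
U=(V\setminus\{u\})\cup\{x\},\qquad U'=(V\setminus\{v\})\cup\{x\}.
\]
Both sets contain $b$ and avoid $K\cup N(a)$, so after reordering they belong to $\calV$.
Since $x<u<v$, both have a smaller sum than $V$.
\end{proof}

\end{document}
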